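\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Gdl}{\mathcal{G}_{\delta}}
\newcommand{\Gd}{\widetilde{\mathcal{G}}_{\delta}}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\low}{\textup{low}}
\newcommand{\res}{\textup{res}}

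\begin{document}

\title[Shallow-water convergence of ILW]
{A short proof of the singular nature of shallow-water convergence of the
intermediate long wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 35Q53, 76B55}
\keywords{intermediate long wave equation; Korteweg-de Vries equation;
shallow-water limit}

\begin{abstract}
Chapouto, Harrop-Griffiths, Li, and Oh split the scaled intermediate long wave
equation on the real line into a low frequency part and a residual part.
They proved that the low frequency part depends analytically on the data,
uniformly in the depth, and converges to the Korteweg-de Vries flow in the
shallow-water limit, whereas the residual part is not a $C^2$ function of the
data. We give a short proof of this theorem. Convexity of the resonance
function yields a bilinear estimate at each fixed output frequency, with a
right-hand side that does not involve the depth. Analyticity then follows by
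summing a geometric series, and the shallow-water limit by dominated
convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Internal waves in a stratified fluid of depth $\dl>0$ are modeled by the
intermediate long wave equation (ILW)
\[
\dt u-\Gdl\dx^2u=\dx(u^2),\qquad (t,x)\in\R\times\R,
\]
where $u$ is real-valued and $\Gdl$ is the Fourier multiplier with symbol
$-i(\coth(\dl\xi)-\frac1{\dl\xi})$; see \cite{Joseph,KKD}, and \cite{KS} for a
survey. This equation is globally well-posed for smooth data \cite{ABFS} and,
more generally, in $H^s(\R)$ for $s\ge0$ \cite{IS,CLOP}. The function
$v(t,x)=\frac3\dl u(\frac3\dl t,x)$ solves the scaled ILW
\begin{equation}\label{sILW}
\dt v-\Gd\dx^2v=\dx(v^2),\qquad \Gd=\tfrac3\dl\Gdl ,
\end{equation}
whose solutions converge, as $\dl\to0$, to those of the Korteweg-de Vries
equation (KdV)
\begin{equation}\label{KdV}
\dt v+\dx^3v=\dx(v^2);
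\end{equation}
see \cite{ABFS,Li,CLOZ}. The solution map of \eqref{KdV} is analytic on
$L^2(\R)$ \cite{Bo93,KPV}, yet that of \eqref{sILW} is not $C^2$ on any
$H^s(\R)$ \cite{MST}.

Chapouto, Harrop-Griffiths, Li, and Oh \cite{CHLO} accounted for this jump in
regularity by the following decomposition. Let $\PP_{\dl^{-1}}$ be the
multiplier with symbol $\ind_{\dl|\xi|\le1}$, and let
$\PP_{\dl^{-1}}^\perp=\mathrm{Id}-\PP_{\dl^{-1}}$. The low frequency part of
the solution $v$ to \eqref{sILW} with data $\phi$ is defined by
\begin{equation}\label{low}
\dt v^\low-\Gd\dx^2v^\low=\PP_{\dl^{-1}}\dx\big((v^\low)^2\big),
\qquad v^\low|_{t=0}=\PP_{\dl^{-1}}\phi .
\end{equation}
For $\dl=0$, we read \eqref{low} as KdV with data $\phi$. The residual part is
$v^\res=v-v^\low$. Equivalently, $v^\res|_{t=0}=\PP_{\dl^{-1}}^\perp\phi$ and
\[
\dt v^\res-\Gd\dx^2v^\res
=\dx\big((v^\res)^2\big)+2\dx(v^\res v^\low)
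+\PP_{\dl^{-1}}^\perp\dx\big((v^\low)^2\big).
\]
The purpose of this note is to give a short proof of their theorem.

\begin{theorem}\label{THM}
\textup{(i)} Let $s\ge0$, $R>0$, and $T=c_0R^{-2}$, where $c_0>0$ is a suitable
absolute constant. For every $0\le\dl\le1$, the map $\phi\mapsto v^\low$ is
analytic from
\[
U_R=\{\phi\in H^s(\R):\|\phi\|_{L^2}<R\}
\]
to $C([-T,T];H^s(\R))$.

\smallskip\noindent
\textup{(ii)} Let $0<\dl\le1$, $s\in\R$, and $T>0$. As a map from $H^s(\R)$ to
$C([0,T];H^s(\R))$, the map $\phi\mapsto v^\res$ is not twice differentiable at
$\phi=0$, and hence not $C^2$ there. For $s<0$, the assertion applies to every
extension of this map from smooth data.

\smallskip\noindent
\textup{(iii)} Let $s\ge0$, and suppose that $\phi_\dl\to\phi_0$ in $H^s(\R)$ as
$\dl\to0$. Then the solution to \eqref{low} with $\phi=\phi_\dl$ converges to
the solution to \eqref{KdV} with data $\phi_0$ in $H^s(\R)$, uniformly on
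compact time intervals.
\end{theorem}

The formulation in \cite[Theorem 1.1]{CHLO} is recovered by taking
$R=1+\|\phi\|_{H^s}$ in (i) and $\phi_\dl=\phi_0$ in (iii).

In \cite{CHLO}, part (i) rests on a bilinear estimate in $\dl$-dependent
Bourgain spaces. Its proof separates several frequency and modulation regimes,
and uses a uniform $L^4$-Strichartz estimate together with an explicit series
for the resonance function and its derivative. Part (iii) is then a separate
and longer argument. It establishes uniform equicontinuity of the solutions,
glues Bourgain norms over short intervals, splits the error at a
$\dl$-dependent frequency, and interpolates. Three observations make these steps
unnecessary.

\smallskip
(a) The dispersion relation $p_\dl$ satisfies $p_\dl'''\ges1$ on the whole band
$\dl|\xi|\le1$. The resonance function is therefore uniformly convex in the
variable of integration, and one change of variables handles all interactions
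(Lemma~\ref{LEM:res}).

\smallskip
(b) In the interaction representation, the bilinear estimate holds for each
output frequency separately, and its right-hand side does not involve $\dl$
(Lemma~\ref{LEM:bilin}). It thus supplies the majorant for the dominated
convergence theorem, which gives (iii).

\smallskip
(c) We measure $H^s$-regularity with the weight $(1+\kappa|\xi|)^s$, which is
submultiplicative and tends to $1$ as $\kappa\to0$. The existence time then
depends only on the $L^2$-norm, with no separate argument for persistence of
regularity.

\smallskip
For (ii), the mean value theorem replaces the two-sided bounds on the resonance
function used in \cite{CHLO}.

\begin{remark}
Our function space is Bourgain's space $X^{s,3/4}$ \cite{Bo93}, conjugated by
the linear flow. This conjugation also appears in the convergence proof of
\cite{CHLO}. The Cauchy-Schwarz argument in Lemma~\ref{LEM:bilin} is due to
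Kenig, Ponce, and Vega \cite[Section~2]{KPV}, who proved the KdV case of
Lemma~\ref{LEM:res} from the explicit form of the cubic resonance function.
The estimate \eqref{lin} is standard \cite{Tao}, the power series is of the kind
used by Bejenaru and Tao \cite{BT}, and (c) is a form of the usual scaling
argument for subcritical problems. The proof of (ii) follows Molinet, Saut, and
Tzvetkov \cite{MST}, as does the proof in \cite{CHLO}; the method goes back to
Bourgain \cite{Bo97}. Other treatments of parameter-dependent spaces in KdV
limits can be found in \cite{HJ,KL}.

No estimate from these works is assumed below. The known well-posedness of
\eqref{sILW} and \eqref{KdV} serves only to specify the solutions named in
Theorem~\ref{THM}.
\end{remark}

\section{Preliminaries}

\subsection{Notations}

We write $a\les b$ for $a\le Cb$, and we set $\jb{x}=(1+x^2)^{1/2}$. The constant
$C$ is absolute in Section~2 and in Lemma~\ref{LEM:bilin}; elsewhere it may
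depend on $s$ and on the weight $m$ fixed below. In Section~\ref{SEC:high} it
may also depend on $\dl$ and $T$.

On the physical side we use the measure $\frac{dx}{2\pi}$. Thus
$\ft f(\xi)=\int fe^{-ix\xi}\frac{dx}{2\pi}$, $\ft{fg}=\ft f*\ft g$, and
$\|f\|_{H^s}=\|\jb{\xi}^s\ft f\|_{L^2_\xi}$. Functions of $x$ are real-valued,
and $H^\infty=\bigcap_sH^s(\R)$. The Fourier transform in time, normalized in
the same way, is denoted by $\wt h(\ld)$. We set
\[
A=H^{\frac34}(\R_t;\mathbb C).
\]
Since $\frac34>\frac12$, elements of $A$ are continuous, and
\begin{equation}\label{alg}
\|h\|_{L^\infty}\les\|h\|_A,\qquad \|h_1h_2\|_A\les\|h_1\|_A\|h_2\|_A .
\end{equation}

Fix a real-valued $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and let
$\I F(t)=\chi(t)\int_0^tF(t')dt'$. For $F\in L^2(\R)$, we have
\begin{equation}\label{lin}
\|\I F\|_A\les\|F\|_{H^{-\frac14}} .
\end{equation}
Indeed, $G=(1+\dt)^{-1}F$ satisfies $\|G\|_A=\|F\|_{H^{-1/4}}$ and
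$\I F=\chi G-G(0)\chi+\I G$. The first two terms are controlled by \eqref{alg},
and $\|\I G\|_{H^1}\les\|G\|_{L^2}$.

\subsection{On the resonance function}

The symbol of $\Gd\dx^2$ is $ip_\dl(\xi)$, where
\begin{equation}\label{P}
p_\dl(\xi)=\dl^{-3}P(\dl\xi),\qquad
P(x)=3(x^2\coth x-x)=6\sum_{k=1}^\infty\frac{x^3}{\pi^2k^2+x^2}.
\end{equation}
The last equality is the partial fraction expansion of $\coth$. The function $P$
is smooth and odd, and $P(x)=x^3+O(x^5)$ near $0$. Hence, for each $\xi$,
\begin{equation}\label{plim}
p_\dl(\xi)\to p_0(\xi):=\xi^3\qquad\text{as }\dl\to0 .
\end{equation}

The series in \eqref{P} converges locally uniformly in the strip
$|\operatorname{Im}x|<\pi$, so it may be differentiated term by term. For real
$x$ and $a=\pi k$,
\[
\frac{d^3}{dx^3}\frac{x^3}{a^2+x^2}
=\frac{d^3}{dx^3}\Big(x-\operatorname{Re}\frac{a^2}{x+ia}\Big)
=6a^2\,\frac{a^4-6a^2x^2+x^4}{(a^2+x^2)^4}.
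\]
This is positive for $|x|\le1$, because $a^2\ge\pi^2>6$. Therefore
$c:=\min_{[-1,1]}P'''>0$. As $p_\dl'''(\xi)=P'''(\dl\xi)$, also for $\dl=0$, we
obtain
\begin{equation}\label{p3}
p_\dl'''(\xi)\ge c\qquad\text{whenever }\dl|\xi|\le1 .
\end{equation}

Define the resonance function and the set of admissible frequencies by
\begin{align*}
\Omega_\dl(\xi,\eta)&=p_\dl(\eta)+p_\dl(\xi-\eta)-p_\dl(\xi),\\
J_\dl(\xi)&=\{\eta\in\R:\dl\max(|\xi|,|\eta|,|\xi-\eta|)\le1\}.
\end{align*}
The next lemma contains all the dispersion that we need.

\begin{lemma}\label{LEM:res}
For $0\le\dl\le1$, $T>0$, and $\xi,\ld\in\R$, we have
\begin{equation}\label{res}
T\xi^2\int_{J_\dl(\xi)}\frac{d\eta}{\jb{\ld-T\Omega_\dl(\xi,\eta)}^{3/2}}
\les\jb{\ld}^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Omega_\dl(-\xi,-\eta)=-\Omega_\dl(\xi,\eta)$, we may assume that $\xi>0$.
We may also assume that $\dl\xi\le1$, as $J=J_\dl(\xi)$ is otherwise empty. Then
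$J$ is an interval, symmetric about $\frac\xi2$, which contains $[0,\xi]$. The
function
\[
q(\eta)=T\Omega_\dl(\xi,\eta)-T\Omega_\dl(\xi,\tfrac\xi2)
\]
is even about $\frac\xi2$, so $q(\frac\xi2)=q'(\frac\xi2)=0$. As $p_\dl''$ is odd,
\eqref{p3} gives
\[
q''(\eta)=T\big(p_\dl''(\eta)-p_\dl''(\eta-\xi)\big)\ge cT\xi
\qquad\text{on }J.
\]
To the right of $\frac\xi2$ we thus have $q'>0$ and $((q')^2)'\ge2cT\xi q'$.
Integrating these inequalities from $\frac\xi2$, we find
\begin{equation}\label{convex}
(q')^2\ge2cT\xi q\quad\text{on }J,
\qquad\qquad \omega:=q(\xi)\ge\tfrac c8T\xi^3 .
\end{equation}
Moreover, $\Omega_\dl(\xi,\xi)=0$ implies that $T\Omega_\dl(\xi,\eta)=q(\eta)-\omega$.
Put $a=\ld+\omega$ and substitute $\mu=q(\eta)$ on each half of $J$. By
\eqref{convex},
\[
\text{LHS of \eqref{res}}
\les(T\xi^3)^{\frac12}\int_0^\infty\frac{d\mu}{\mu^{1/2}\jb{a-\mu}^{3/2}}
\les\frac{\omega^{1/2}}{\jb{a}^{1/2}} .
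\]
To estimate the integral, we used $\mu^{-1/2}\les\jb{a}^{-1/2}$ for
$\mu\ge\frac12\jb{a}$, and $\jb{a-\mu}\ge\frac12\jb{a}$ for
$\mu\le\frac12\jb{a}$. Since $\omega\le|a|+|\ld|\le2\jb{a}\jb{\ld}$, the bound
\eqref{res} follows.
\end{proof}

\section{Low frequency dynamics}

\subsection{Proof of Theorem \ref{THM}\,(i)}\label{SUB:an}

Given $T>0$, we look for a solution to \eqref{low} of the form
\begin{equation}\label{vw}
\ft{v^\low}(t,\xi)=e^{itp_\dl(\xi)}w(t/T,\xi),\qquad|t|\le T,
\end{equation}
with $w\in L^2(\R_\xi;A)$. We abbreviate $w(\,\cdot\,,\xi)\in A$ to $w(\xi)$. For
$f,g\in L^2(\R_\xi;A)$, set
\begin{equation}\label{N}
\NN_\dl(f,g)(t,\xi)=iT\xi\int_{J_\dl(\xi)}
e^{iTt\Omega_\dl(\xi,\eta)}f(t,\eta)g(t,\xi-\eta)\,d\eta .
\end{equation}
By \eqref{alg} and the Cauchy-Schwarz inequality,
\begin{equation}\label{L1}
\int_\R\|f(\eta)g(\xi-\eta)\|_A\,d\eta<\infty\qquad\text{for every }\xi ,
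\end{equation}
so the integral in \eqref{N} converges absolutely in $L^2_t\cap L^\infty_t$. Let
\[
B_\dl(f,g)(\xi)=\I\big[\NN_\dl(f,g)(\xi)\big],\qquad
L_\dl\phi(t,\xi)=\chi(t)\ind_{\dl|\xi|\le1}\ft\phi(\xi),
\]
and consider the equation
\begin{equation}\label{fix}
w=L_\dl\phi+B_\dl(w,w).
\end{equation}
Any solution to \eqref{fix} vanishes for $\dl|\xi|>1$, so the restrictions on
$\eta$ and $\xi-\eta$ in \eqref{N} have no effect on it. Hence, for $|t|\le1$,
\eqref{fix} is precisely the Duhamel formulation of \eqref{low} for the function
\eqref{vw}.

\begin{lemma}\label{LEM:bilin}
Let $0\le\dl\le1$, $T>0$, and $f,g\in L^2(\R_\xi;A)$. For every $\xi\in\R$,
\begin{equation}\label{bilin}
\|B_\dl(f,g)(\xi)\|_A^2\les T\int_\R\|f(\eta)\|_A^2\,\|g(\xi-\eta)\|_A^2\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi$, and write $F=\NN_\dl(f,g)(\xi)$, $h_\eta=f(\eta)g(\xi-\eta)$, and
$\Omega=\Omega_\dl(\xi,\eta)$. Then
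\[
\wt F(\ld)=iT\xi\int_{J_\dl(\xi)}\wt{h_\eta}(\ld-T\Omega)\,d\eta .
\]
The Cauchy-Schwarz inequality and Lemma~\ref{LEM:res} give
\[
\jb{\ld}^{-\frac12}|\wt F(\ld)|^2
\les T\int_\R\jb{\ld-T\Omega}^{\frac32}\big|\wt{h_\eta}(\ld-T\Omega)\big|^2d\eta .
\]
Integration in $\ld$ yields $\|F\|_{H^{-1/4}}^2\les T\int\|h_\eta\|_A^2\,d\eta$.
Now apply \eqref{lin} and \eqref{alg}.
\end{proof}

We turn to Theorem~\ref{THM}\,(i). Fix $s\ge0$ and $R>0$. For $0<\kappa\le1$, let
\[
m(\xi)=(1+\kappa|\xi|)^s,\qquad\|\phi\|_m=\|m\ft\phi\|_{L^2},\qquad
\|w\|_Y^2=\int_\R m(\xi)^2\|w(\xi)\|_A^2\,d\xi .
\]
The norm $\|\cdot\|_m$ is equivalent to the $H^s$-norm, and
$\|\phi\|_m\to\|\phi\|_{L^2}$ as $\kappa\to0$. Every point of $U_R$ therefore lies
in the open ball
\[
V=\{\phi\in H^s(\R):\|\phi\|_m<R\}
\]
for some $\kappa$, and it suffices to work on $V$ with a time $T$ that does not
depend on $\kappa$.

Let $Y$ be the real Hilbert space of those $w$ with $\|w\|_Y<\infty$ and
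$w(t,-\xi)=\overline{w(t,\xi)}$. The maps $L_\dl$ and $B_\dl$ respect this
symmetry, since $\phi$ is real and $p_\dl$ is odd. Multiplying \eqref{bilin} by
$m(\xi)^2\le m(\eta)^2m(\xi-\eta)^2$ and integrating in $\xi$, we obtain
\begin{equation}\label{bounds}
\|L_\dl\phi\|_Y\le C_0\|\phi\|_m,\qquad
\|B_\dl(f,g)\|_Y\le C_1T^{\frac12}\|f\|_Y\|g\|_Y ,
\end{equation}
where $C_0$ and $C_1$ are absolute constants. Choose $T=(8C_0C_1R)^{-2}$, and
define
\begin{equation}\label{Wn}
W_1^\dl(\phi)=L_\dl\phi,\qquad
W_n^\dl(\phi)=\sum_{j=1}^{n-1}B_\dl\big(W_j^\dl(\phi),W_{n-j}^\dl(\phi)\big),
\quad n\ge2 .
\end{equation}
When fully expanded, $W_n^\dl$ has one term for each way of bracketing $n$
factors. The number of terms is a Catalan number, which is at most $4^{n-1}$. By
\eqref{bounds}, $W_n^\dl$ is thus the restriction to the diagonal of an
$n$-linear map from $(H^s,\|\cdot\|_m)$ to $Y$ of norm at most
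\begin{equation}\label{norm}
4^{n-1}C_0^n\big(C_1T^{\frac12}\big)^{n-1}=C_0(2R)^{1-n}.
\end{equation}
Consequently, the series
\begin{equation}\label{series}
w=\sum_{n=1}^\infty W_n^\dl(\phi)
\end{equation}
converges absolutely in $Y$, uniformly in $\phi\in V$ and $0\le\dl\le1$. By
\eqref{Wn}, its sum solves \eqref{fix}. If $\phi\in V$ and $\|\psi\|_m<R$, then
\eqref{norm} shows that $\sum_nW_n^\dl(\phi+\psi)$ remains absolutely convergent
when it is expanded by multilinearity into powers of $\psi$. Hence $w$ is
analytic on $V$. By \eqref{alg} and dominated convergence, \eqref{vw} defines a
bounded linear map from $Y$ to $C([-T,T];H^s(\R))$. We have therefore obtained a
solution to \eqref{low} which is analytic in $\phi\in U_R$. It does not depend
on $\kappa$ or $s$, because neither $T$ nor the terms of \eqref{series} do.

It remains to identify this solution. For $\dl>0$, \eqref{low} is an ordinary
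differential equation on $\PP_{\dl^{-1}}L^2(\R)$ with a smooth vector field, so
its solution is unique. For $\dl=0$ and $\phi\in H^\infty$, our solution lies in
$C([-T,T];H^s(\R))$ for every $s$. It is then the classical solution to KdV,
which is unique by the energy method. Since our solution map is continuous on
$L^2(\R)$, it agrees with the KdV flow of \cite{Bo93,KPV}, which is the
continuous extension of the classical one. This proves Theorem~\ref{THM}\,(i).
\qed

\begin{remark}\label{REM:GWP}
For $\phi\in H^\infty$, pairing \eqref{low} with $v^\low=\PP_{\dl^{-1}}v^\low$
shows that $\|v^\low(t)\|_{L^2}=\|\PP_{\dl^{-1}}\phi\|_{L^2}$. By continuity, this
holds for all $\phi\in U_R$ and $0\le\dl\le1$. Thus $v^\low(\pm T)\in U_R$, and
the construction can be repeated indefinitely with the same $T$. In particular,
$v^\low$ is global.
\end{remark}

\subsection{Shallow-water convergence of the low frequency dynamics}

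We now prove Theorem~\ref{THM}\,(iii) by passing to the limit in each term of
\eqref{series}. Choose $R>\|\phi_0\|_{L^2}$, and then $\kappa$ such that
$\phi_0\in V$. For small $\dl$, we also have $\phi_\dl\in V$. Let $T$ and $Y$ be
as in Subsection~\ref{SUB:an}. We claim that, as $\dl\to0$,
\begin{equation}\label{strong}
L_\dl\phi\to L_0\phi\quad\text{and}\quad B_\dl(f,g)\to B_0(f,g)\quad\text{in }Y
\end{equation}
for any fixed $\phi\in H^s(\R)$ and $f,g\in Y$.

The first limit is immediate from dominated convergence. For the second, fix
$\xi$. By \eqref{plim},
\[
\ind_{J_\dl(\xi)}(\eta)e^{iTt\Omega_\dl(\xi,\eta)}\to e^{iTt\Omega_0(\xi,\eta)}
\qquad\text{for all }t,\eta .
\]
Dominated convergence, first in $t$ and then in $\eta$ with the help of
\eqref{L1}, gives $\NN_\dl(f,g)(\xi)\to\NN_0(f,g)(\xi)$ in $L^2_t$. By
\eqref{lin}, $B_\dl(f,g)(\xi)\to B_0(f,g)(\xi)$ in $A$ for every $\xi$. The
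right-hand side of \eqref{bilin} is independent of $\dl$ and is integrable
against $m(\xi)^2d\xi$. Dominated convergence in $\xi$ now proves \eqref{strong}.

From \eqref{strong}, the uniform bounds \eqref{bounds}, and induction on $n$, we
get $W_n^\dl(\phi_\dl)\to W_n^0(\phi_0)$ in $Y$ for every $n$. Since
\eqref{series} converges uniformly, the corresponding sums satisfy $w_\dl\to w_0$
in $Y$. Let $v_\dl$ be the solution associated with $w_\dl$ by \eqref{vw}. By
\eqref{alg},
\[
\sup_{|t|\le T}|\ft{v_\dl}(t,\xi)-\ft{v_0}(t,\xi)|
\les\|w_\dl(\xi)-w_0(\xi)\|_A
+\min\big(1,T|p_\dl(\xi)-p_0(\xi)|\big)\|w_0(\xi)\|_A .
\]
Both terms tend to $0$ in $L^2(m^2d\xi)$, the second by \eqref{plim} and dominated
convergence. Hence $v_\dl\to v_0$ in $C([-T,T];H^s(\R))$.

In particular, $v_\dl(\pm T)\to v_0(\pm T)$ in $H^s(\R)$, and
$\|v_0(\pm T)\|_{L^2}<R$ by Remark~\ref{REM:GWP}. We may thus repeat the argument
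from the times $\pm T,\pm2T,\dots$, with the same $T$ and a new $\kappa$ at each
step. Finitely many steps cover any compact interval, which proves
Theorem~\ref{THM}\,(iii).\qed

\section{Failure of $C^2$-regularity of the residual dynamics}\label{SEC:high}

Fix $0<\dl\le1$, $s\in\R$, and $T>0$, and drop the subscript from $p_\dl$ and
$\Omega_\dl$. For $\phi\in H^\infty$, the equation \eqref{sILW} has a unique
global smooth solution, and its $L^2$-norm is conserved \cite{ABFS}. Write
$\Psi(\phi)=v^\res(T)$, and suppose that Theorem~\ref{THM}\,(ii) is false. Since
$\Psi(0)=0$, Taylor's formula gives
\begin{equation}\label{Taylor}
\limsup_{\eps\to0}\eps^{-2}\|\Psi(\eps\phi)+\Psi(-\eps\phi)\|_{H^s}
\les\|\phi\|_{H^s}^2\qquad\text{for all }\phi\in H^\infty .
\end{equation}

We first evaluate the limit at high frequencies. For $\eps\neq0$, let
$\eps u_\eps$ be the solution to \eqref{sILW} with data $\eps\phi$, and let
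$\ft{u_0}(t,\xi)=e^{itp(\xi)}\ft\phi(\xi)$. Then
$\|u_\eps(t)\|_{L^2}=\|u_0(t)\|_{L^2}=\|\phi\|_{L^2}$, and
\begin{equation}\label{Duh}
\ft{u_\eps}(t,\xi)=\ft{u_0}(t,\xi)
+i\eps\xi\int_0^te^{i(t-t')p(\xi)}(\ft{u_\eps}*\ft{u_\eps})(t',\xi)\,dt' .
\end{equation}
The convolution is bounded by $\|\phi\|_{L^2}^2$. Hence, for $0\le t\le T$,
\[
\|u_\eps(t)-u_0(t)\|_{L^2}^2=2\big(u_0(t)-u_\eps(t),u_0(t)\big)_{L^2}
\le2|\eps|T\|\phi\|_{L^2}^2\int_\R|\xi\ft\phi(\xi)|\,d\xi .
\]
It follows that $\ft{u_\eps}*\ft{u_\eps}\to\ft{u_0}*\ft{u_0}$ uniformly on
$[0,T]\times\R$ as $\eps\to0$.

Let $I$ be a bounded interval in $(\dl^{-1},\infty)$. Since $\ft{v^\low}$
vanishes on $I$, the Fourier transform of $\Psi(\eps\phi)$ equals
$\eps\ft{u_\eps}(T)$ there. By \eqref{Duh}, the Fourier transform of
$\eps^{-2}(\Psi(\eps\phi)+\Psi(-\eps\phi))$ therefore converges in $L^\infty(I)$
to $2ie^{iTp}Q$, where
\[
Q(\xi)=\xi\int_0^T\!\!\int_\R e^{it\Omega(\xi,\eta)}
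\ft\phi(\eta)\ft\phi(\xi-\eta)\,d\eta\,dt .
\]
Thus \eqref{Taylor} implies that
\begin{equation}\label{Q}
\|\jb{\xi}^sQ\|_{L^2(I)}\les\|\phi\|_{H^s}^2 ,
\end{equation}
with a constant independent of $I$ and $\phi$.

We now contradict \eqref{Q}. For large $N$, take $I=[N+\frac13,N+\frac23]$ and
\[
\ft\phi(\xi)=N^{\frac34}\ind_{|\xi|\le N^{-3/2}}+N^{-s}\ind_{N\le|\xi|\le N+1}.
\]
This $\phi$ is real, lies in $H^\infty$, and satisfies $\|\phi\|_{H^s}\les1$. For
$\xi\in I$, only the two cross terms contribute to $Q$, and they are equal:
\[
Q(\xi)=2\xi N^{\frac34-s}\int_0^T\!\!\int_{|\eta|\le N^{-3/2}}
e^{it\Omega(\xi,\eta)}\,d\eta\,dt .
\]
Since $P'(x)=6x\coth x-3x^2/\sinh^2x-3=O(\jb{x})$, we have $|p'(y)|\les\jb{y}$.
On the domain of integration, the mean value theorem then gives
\[
|\Omega(\xi,\eta)|\le|p(\eta)|+|p(\xi-\eta)-p(\xi)|\les N|\eta|\le N^{-\frac12}.
\]
For large $N$, the real part of the integrand is therefore at least $\frac12$,
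and $|Q(\xi)|\ge2TN^{\frac14-s}$ on $I$. The left-hand side of \eqref{Q} is then
$\ges N^{\frac14}$, while the right-hand side stays bounded as $N\to\infty$. This
contradiction proves Theorem~\ref{THM}\,(ii).\qed

\end{document}
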